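\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{openq}{Open Problem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\DCC}{D}
\newcommand{\EE}{\mathbb{E}}

\title{Small Bicliques, Rank-Ramsey Graphs and the Log-Rank Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the log-rank conjecture is equivalent to a statement about
subgraphs of \emph{logarithmic} size: for some $c>0$, if $G$ is a large
$n$-vertex graph with $\rank(A_G+I)\le 2^{(\log n)^c}$, then every subgraph
holding $99\%$ of its edges contains $K_{s,s}$ with $s=\lceil\log n\rceil$.
A counterexample to the conjecture would be visible even for fixed $s$. It would
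yield graphs with $\rank(A_G+I)\le n^{s^{-1+o(1)}}$ that become $K_{s,s}$-free
when a vanishing fraction of their edges is deleted, nearly matching the
K\H{o}v\'ari--S\'os--Tur\'an limit $n^{1/s}$.

The proof converts rectangles of \emph{constant} error, under product
distributions, into deterministic protocols. Its key component shows that a
low-rank Boolean matrix cannot tell a short common random string from a short
conversation. We also prove that the conjecture holds if and only if the
diagonal Rank-Ramsey numbers are quasi-polynomial.
\end{abstract}

\section{Introduction}

Beniamini, Linial and Shraibman \cite{BLS} call a graph $G$ \emph{Rank-Ramsey}
if its clique number and its \emph{complement rank}, $\rank(A_G+I)$, are both
small. They let $R^k(s,t)$ be the least $n$ for which every $n$-vertex graph has
an $s$-clique or has complement rank at least $t$. Their motivation is the
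log-rank conjecture of Lov\'asz and Saks \cite{LS88}, by which the deterministic
communication complexity of a Boolean matrix $M$ satisfies
\[
\DCC(M)\le \mathcal O\big(\log^{C}\rank(M)\big)
\]
for an absolute constant $C$. The best published upper bound known to us is
$\mathcal O(\sqrt{\rank(M)})$ \cite{Lov16,ST23}, and the best lower bound is
$\Omega(\log^2\rank(M))$ \cite{GPW15,Pab26}.

One direction of the connection is immediate. Rank-Ramsey graphs witness gaps
between rank and communication \cite{LS23,BLS}, and several families of them
are known, including triangle-free graphs of complement rank
$\mathcal O(n^{3/4})$ \cite{LWZ26}. The other direction, from the non-existence
of such graphs to the conjecture, is established in \cite{BLS} only under
additional conditions.

The difficulty is one of scale. A protocol consists of huge monochromatic
rectangles, whereas Ramsey theory deals with subgraphs of constant or logarithmic
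size. An abundance of these small subgraphs only produces rectangles with a
constant fraction of wrong entries. The passage from nearly monochromatic to
monochromatic rectangles, due to Gavinsky and Lovett \cite{GL14}, needs that
fraction to be about $1/\rank(M)$. For a randomized protocol this is harmless,
since repetition reduces the error. For a rectangle that is accurate under one
product distribution, there is nothing to repeat.

\paragraph{Our Results.}
We bridge this gap, and obtain two unconditional reformulations of the
conjecture.

\begin{thm}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item The log-rank conjecture holds.
\item There is a constant $C$ such that $R^k(t,t)\le 2^{\mathcal O(\log^C t)}$.
\item There is a constant $c>0$ with the following property. If $n$ is
sufficiently large and $G$ is an $n$-vertex graph with
$\rank(A_G+I)\le 2^{(\log n)^c}$, then every subgraph of $G$ with at least
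$99\%$ of its edges contains $K_{s,s}$, where $s=\lceil \log n\rceil$.
\end{enumerate}
\end{thm}

Item 2 involves cliques larger than the rank, and its equivalence to item 1 is a
short argument. The substance of the theorem is item 3. The conjecture promises
bicliques of size $n^{1-o(1)}$ in these graphs, and it turns out to be enough to
find, resiliently, bicliques of size $\log n$.

One can go down to constant size. A graph of complement rank $t\le n/2$ has
independence number at most $t$, and hence $\Omega(n^2/t)$ edges. By the
K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54}, if half of these edges form a
$K_{s,s}$-free graph, then $t=\Omega_s(n^{1/s})$. Our second result says that
raising the exponent $1/s$ by any fixed power of $s$ would prove the conjecture.

\begin{thm}\label{thm:fixed}
Suppose that the log-rank conjecture is false, and let $0<\varepsilon\le1$. Then
there are arbitrarily large $s$ for which the following holds. For infinitely
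many $n$ there is an $n$-vertex graph $G$ with
\[
\rank(A_G+I)\le n^{s^{\varepsilon-1}}
\]
that can be made $K_{s,s}$-free by deleting an $o_n(1)$ fraction of its edges.
\end{thm}

Both theorems rest on a statement about a single matrix. Here and throughout,
$r\ge2$ is an integer that bounds the ranks of both $M$ and $J-M$, and $O_b$ is
the set of entries of $M$ equal to $b$.

\begin{thm}\label{thm:matrix}
There is an absolute constant $\varepsilon_0>0$ such that the following holds.
Let $M$ be a Boolean matrix and $c\ge1$. Suppose that for every product
distribution $\lambda$ and every $b\in\{0,1\}$:
\begin{enumerate}
\item[(i)] If $\lambda(O_b)\ge 1/2$, then $O_b$ has density greater than
$1-\varepsilon_0$ in some rectangle of measure at least $2^{-c}$.
\item[(ii)] If $\lambda(O_b)\ge 1/(4r)$, then every $E\subseteq O_b$ with
$\lambda(E)\ge(1-10^{-6})\lambda(O_b)$ has density greater than $0.99$ in some
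rectangle of measure at least $2^{-c}$.
\end{enumerate}
Then $\DCC(M)=\mathcal O(c^2\log^6 r)$.
\end{thm}

Conversely, both conditions hold with $c=\DCC(M)+\mathcal O(\log r)$, as one sees
by averaging over the leaves of a protocol. So these constant-error conditions
determine $\DCC(M)$ up to a polynomial and factors of $\log r$. The closest
earlier results are the reductions of \cite{GL14}, and the bound of Lov\'asz and
Saks \cite{LS93} on $\DCC(M)$ in terms of the rank and an \emph{exact} cover of
one colour. Theorem~\ref{thm:matrix} may be viewed as an error-tolerant analogue
of the latter.

Its proof combines two known ideas. The first is the use of Markov's polynomial
inequality by Nisan and Szegedy \cite{NS94} and by Razborov \cite{Raz03}: a bounded
matrix of low rank cannot react to each of many independent ways of planting a
$1$. The second is conditioning until an entropy stabilizes, as in correlation
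rounding \cite{BRS11,RT12}. We use it to make the dense rectangles of an
arbitrary matrix behave independently.

Without the deletion of edges, we reach a distributional form of the conjecture.

\begin{thm}\label{thm:plain}
Suppose that for some $\varepsilon>0$ and every sufficiently large fixed $s$ we
have $R^k(s,t)=\mathcal O_s(t^{s^{1-\varepsilon}})$. Then for every $\delta>0$,
every Boolean matrix has, under every product distribution, a rectangle of measure
$2^{-\mathcal O_{\delta,\varepsilon}(\log^{1/\varepsilon} r)}$ in which one colour
has density greater than $1-\delta$.
\end{thm}

We do not settle the log-rank conjecture, nor the growth rate of $R^k(s,t)$ for
fixed $s$. We also do not know whether the deletion of edges can be avoided in
Theorems~\ref{thm:equiv} and~\ref{thm:fixed}; see Section~\ref{sec:open}.

\subsection{Paper Organization}

\paragraph{Protocols.} Section~\ref{sec:round} replaces common randomness by
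communication. Section~\ref{sec:dense} uses this to prove
Theorem~\ref{thm:matrix}.

\paragraph{Constructions.} Section~\ref{sec:graphs} turns a matrix of high
communication complexity into low-rank graphs that are nearly $K_{s,s}$-free.

\paragraph{Rank-Ramsey and Log-Rank.} Section~\ref{sec:rr} proves
Theorems~\ref{thm:equiv}, \ref{thm:fixed} and~\ref{thm:plain}, and bounds the
diagonal numbers $R^k(t,t)$.

\section{Preliminaries}

\paragraph{Rectangles.}
Logarithms and entropies are binary. Let $M\in\{0,1\}^{X\times Y}$, and let
$\lambda=\mu\times\nu$ be a product distribution on $X\times Y$. The
\emph{density} of a set $E$ in a rectangle $R$ is $\lambda(E\cap R)/\lambda(R)$.
We call $E$ \emph{$(c,\delta)$-thin} if its density is at most $1-\delta$ in every
rectangle of measure at least $2^{-c}$. A product distribution $\lambda'$ is a
\emph{$c$-refinement} of $\lambda$ if $\lambda'\le2^c\lambda$ pointwise.

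\paragraph{Matrices.}
Rank is over the reals. It is multiplicative under Kronecker products and
submultiplicative under Hadamard products, and it does not grow when rows and
columns are deleted or repeated. We need two standard facts. The second is from
\cite{GL14}.

\begin{lemma}\label{lem:factor}
There are vectors $a_x,b_y$ of norm at most $\sqrt r$ with
$M(x,y)=\langle a_x,b_y\rangle$.
\end{lemma}
\begin{proof}
Among the bases of the row space that consist of rows of $M$, choose one of
maximum volume. By Cramer's rule, the coefficient vector $a_x$ of row $x$ has
entries in $[-1,1]$. Let $b_y$ list the entries of the basis rows in column $y$.
\end{proof}

\begin{lemma}\label{lem:clean}
If $\lambda(O_1)\le1/(4r)$, then $M$ has an all-zero rectangle of measure at least
$1/4$.
\end{lemma}
\begin{proof}
Let $A$ be the set of rows whose support has $\nu$-measure at most $1/(2r)$, so
that $\mu(A)\ge1/2$. These rows are spanned by at most $r$ of them. Delete the
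columns in the supports of the spanning rows, which have total measure at most
$1/2$.
\end{proof}

\paragraph{Communication Complexity.}
A deterministic protocol partitions $M$ into at most $2^{\DCC(M)}$ monochromatic
rectangles. In a private-coin protocol, the probability of a transcript $\tau$ on
input $(x,y)$ has the form $f_\tau(x)g_\tau(y)$, with $f_\tau,g_\tau$ taking
values in $[0,1]$. We use the following theorem of Nisan and Wigderson.

\begin{lemma}[\cite{NW95}]\label{lem:nw}
If every submatrix of $M$ has a monochromatic rectangle containing at least a
$2^{-\Delta}$ fraction of its entries, then
$\DCC(M)=\mathcal O(\log^2r+\Delta\log r)$.
\end{lemma}

\paragraph{Inequalities.}
Markov's polynomial inequality states that if $P$ has degree at most $d$ and
$|P|\le1$ on an interval of length $L$, then $|P'|\le2d^2/L$ on that interval. By
Pinsker's inequality, total variation distance is at most the square root of
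relative entropy.

\section{Replacing Common Randomness by Communication}\label{sec:round}

Suppose that a row $x$ and a column $y$ are drawn independently given a short
common random string $v$. This correlation may change the expectation of $M(x,y)$
drastically. We show that after a short conversation between the players, who do
not see $v$, it has almost no effect. Put $d=\lceil\log r\rceil$.

\subsection{Sharing a Single Coordinate}

Let $p$ be a distribution on a finite set $V$. For every
$\mathbf v\in V^\ell$, let $K_{\mathbf v}$ be a distribution on $X$ and
$K'_{\mathbf v}$ a distribution on $Y$. Given $\mathbf v,\mathbf w\in V^\ell$,
draw $x\sim K_{\mathbf v}$ and $y\sim K'_{\mathbf w}$ independently. Let $u_0$ be
the expectation of $M(x,y)$ when all coordinates of $\mathbf v$ and $\mathbf w$
are independent samples from $p$. For $i\in[\ell]$, let $u_i$ be the same
expectation when $w_i$ is replaced by $v_i$.

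\begin{lemma}\label{lem:markov}
$\left|\sum_{i=1}^\ell(u_i-u_0)\right|\le4d^2$.
\end{lemma}
\begin{proof}
Let $F(\theta)$ be the expectation of $M(x,y)$ when each $w_i$ is replaced by
$v_i$ independently with probability $\theta$. Then $F$ is a polynomial,
$0\le F\le1$ on $[0,1]$, and $F'(0)=\sum_i(u_i-u_0)$.

With the vectors of Lemma~\ref{lem:factor}, put
$\phi(\mathbf v)=\EE_{x\sim K_{\mathbf v}}a_x$ and
$\psi(\mathbf w)=\EE_{y\sim K'_{\mathbf w}}b_y$. Write $\phi=\sum_S\phi_S$ and
$\psi=\sum_S\psi_S$, over $S\subseteq[\ell]$, for their orthogonal (Efron--Stein)
decompositions in $L^2(p^\ell)$. Then
\[
F(\theta)=\sum_S\theta^{|S|}\,\EE\langle\phi_S,\psi_S\rangle,
\qquad
\sum_S\big|\EE\langle\phi_S,\psi_S\rangle\big|\le\|\phi\|_2\|\psi\|_2\le r .
\]
Let $P$ consist of the terms of $F$ of degree at most $d$. On $[0,1/2]$ we have
$|F-P|\le r2^{-d-1}\le1/2$, and so $|P-1/2|\le1$. Markov's inequality gives
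$|F'(0)|=|P'(0)|\le4d^2$.
\end{proof}

\subsection{The Protocol}

\begin{proposition}\label{prop:round}
Let $(x,y,v)$ be random variables such that $v$ takes at most $2^c$ values, where
$c\ge1$, and $x\in X$ and $y\in Y$ are independent given $v$. For every
$0<\delta<1$ there is a private-coin protocol on the input $(x,y)$, of length
$\mathcal O(c^2d^4\delta^{-4})$, whose transcript $\tau$ satisfies
\[
\EE_\tau\Big|\,\EE[M(x,y)\mid\tau]-\EE_{\alpha_\tau\times\beta_\tau}M\,\Big|\le\delta .
\]
Here $\alpha_\tau$ and $\beta_\tau$ are the laws of $x$ and of $y$ given $\tau$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil8d^2/\delta\rceil$ and $T=\lceil64\ell c/\delta^2\rceil$. The
protocol proceeds in rounds, and $\tau_j$ denotes the transcript of the first $j$
of them. In round $j+1$, Alice sends $\ell$ independent samples
$\mathbf v=(v_1,\dots,v_\ell)$ from the law of $v$ given $(x,\tau_j)$. Bob sends
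$\ell$ independent samples $\mathbf w$ from the law of $v$ given $(y,\tau_j)$. A
player whose condition has probability zero sends a fixed message.

\paragraph{Where to stop.}
Round $j+1$ lowers the conditional entropy of $v$ by at least
\[
\max\{I(v;\mathbf v\mid\tau_j),\ I(v;\mathbf w\mid\tau_j)\}.
\]
Since $H(v)\le c$, this maximum is at most $c/T$ for some $j<T$. Fix such a $j$,
and stop the protocol after $j$ rounds, so that $\tau=\tau_j$. The length is at
most $2T\ell\lceil c\rceil=\mathcal O(c^2d^4\delta^{-4})$. The messages
$\mathbf v,\mathbf w$ of the next round are used only in the analysis.

\paragraph{The samples are nearly independent.}
Condition on a value of $\tau$, and let $p$ be the law of $v$. Write
$I_A=I(v;\mathbf v)$ and $I_B=I(v;\mathbf w)$ under this conditioning. Given $x$,
the variables $v,v_1,\dots,v_\ell$ are independent and identically distributed.
They are therefore exchangeable, and the relative entropy of the law of
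$\mathbf v$ with respect to $p^\ell$ is
\[
\sum_{i=1}^\ell I(v_i;v_1,\dots,v_{i-1})\le\ell I_A .
\]
So the law of $\mathbf v$ is within $\Delta_A=\sqrt{\ell I_A}$ of $p^\ell$ in total
variation. Likewise, the law of $\mathbf w$ is within
$\Delta_B=\sqrt{\ell I_B}$ of $p^\ell$.

\paragraph{Applying Lemma~\ref{lem:markov}.}
Let $K_{\mathbf v}$ be the law of $x$ given $\mathbf v$, and $K'_{\mathbf w}$ the
law of $y$ given $\mathbf w$, defined arbitrarily on tuples of probability zero.
If $\mathbf v$ has its true law and $x\sim K_{\mathbf v}$, then $(v_i,x)$ is
distributed as $(v,x)$. If instead $\mathbf v\sim p^\ell$, the law of $(v_i,x)$
moves by at most $\Delta_A$, and $v_i$ still has law $p$. Hence the law of $x$
given $v_i$ moves by at most $\Delta_A$ on average over $v_i\sim p$. The same holds
for Bob.

The probability of $\tau$ factors as $f_\tau(x)g_\tau(y)$, so $x$ and $y$ remain
independent given $v$ after conditioning on $\tau$. It follows that for every
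$i\in[\ell]$,
\[
\big|u_i-\EE[M(x,y)\mid\tau]\big|\le\Delta_A+\Delta_B
\quad\text{and}\quad
\big|u_0-\EE_{\alpha_\tau\times\beta_\tau}M\big|\le\Delta_A+\Delta_B .
\]
By Lemma~\ref{lem:markov}, the two quantities in the proposition differ by at most
$4d^2/\ell+2(\Delta_A+\Delta_B)$. Averaging over $\tau$ and using the concavity of
the square root, we get at most $4d^2/\ell+4\sqrt{\ell c/T}\le\delta$.
\end{proof}

\section{From Dense Rectangles to Monochromatic Ones}\label{sec:dense}

For the rest of the paper we fix the constants
\[
\eta=10^{-6},\qquad L=100/\eta,\qquad \varepsilon_0=\eta/(200L^2).
\]
The next proposition says that if a noticeable share of the ones lies in large
dense rectangles, then the density of ones can be \emph{lowered}.

\begin{proposition}\label{prop:decrement}
Let $\lambda$ be a product distribution with
$0<\varepsilon:=\lambda(O_1)\le\varepsilon_0$, and let $c\ge1$. At least one of the
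following holds.
\begin{enumerate}
\item Some $E\subseteq O_1$ with $\lambda(E)\ge(1-\eta)\varepsilon$ is
$(c,1/100)$-thin.
\item Some $\mathcal O(c^2d^4)$-refinement $\lambda'$ of $\lambda$ has
$\lambda'(O_1)\le(1-\eta/20)\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $E=O_1$. As long as $E$ is not $(c,1/100)$-thin, choose a rectangle of
measure at least $2^{-c}$ in which $E$ has density greater than $0.99$, and remove
its entries from $E$. Let $R_v$ be the rectangle chosen at step $v$, and
$F_v\subseteq R_v$ the set removed. The sets $F_v$ are disjoint and have measure
at least $2^{-c-1}$, so there are at most $2^{c+1}$ steps. If at most
$\eta\varepsilon$ was removed in total, the first alternative holds. Assume
otherwise, so that
\[
Z:=\sum_v\lambda(R_v)>\eta\varepsilon .
\]

\paragraph{A planted distribution.}
Choose $v$ with probability $\lambda(R_v)/Z$, and draw $(x,y)$ from $\lambda$
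conditioned on $R_v$. Denote this distribution by $Q$. Given $v$, the variables
$x$ and $y$ are independent. Call the outcome \emph{fresh} if $(x,y)\in F_v$. Then
$Q(\text{fresh})\ge0.99$, and since the $F_v$ are disjoint subsets of $O_1$,
\begin{equation}\label{eq:fresh}
Q\big(\text{fresh, and the pair drawn is }(x,y)\big)\le\lambda(x,y)M(x,y)/Z .
\end{equation}
Apply Proposition~\ref{prop:round} to $Q$ with $\delta=0.01$, and let
$\Lambda=\mathcal O(c^2d^4)$ be the length of the protocol. As $\EE_QM\ge0.99$, the
average of $\EE_{\alpha_\tau\times\beta_\tau}M$ under $Q$ is at least $0.98$. Call
$\tau$ \emph{good} if $\EE_{\alpha_\tau\times\beta_\tau}M\ge1/2$. Then
$Q(\tau\text{ is good})\ge0.96$.

\paragraph{Running the protocol under $\lambda$.}
Now run the same protocol on an input drawn from $\lambda=\mu\times\nu$. Given
$\tau$, the input has a product law $\mu_\tau\times\nu_\tau$. Let
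$\varepsilon_\tau$ be the probability of $O_1$ under this law, and put
\[
A_\tau=\{x:\alpha_\tau(x)\le L\mu_\tau(x)\},\qquad
B_\tau=\{y:\beta_\tau(y)\le L\nu_\tau(y)\}.
\]
If $Q(\tau)=0$, put $A_\tau=X$ and $B_\tau=Y$. Every transcript that is possible
under $Q$ is possible under $\lambda$. We \emph{keep} an outcome $(x,y,\tau)$ if
$\varepsilon_\tau\le1/(4L^2)$ and $(x,y)\in A_\tau\times B_\tau$, and
\emph{discard} it otherwise.

Little is discarded under $\lambda$. The mean of $\varepsilon_\tau$ is
$\varepsilon$, and the complements of $A_\tau$ and $B_\tau$ have measure at most
$1/L$ under $\mu_\tau$ and $\nu_\tau$. Thus
\begin{equation}\label{eq:little}
\Pr\nolimits_\lambda[\text{discard}]\le4L^2\varepsilon+2/L\le\eta/25 .
\end{equation}

Much is discarded under $Q$. Let $\tau$ be good. If $\varepsilon_\tau>1/(4L^2)$,
every outcome with this transcript is discarded. Otherwise
\[
(\alpha_\tau\times\beta_\tau)\big(O_1\cap(A_\tau\times B_\tau)\big)
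\le L^2\varepsilon_\tau\le1/4 .
\]
Since $\tau$ is good, this gives
$\alpha_\tau(X\setminus A_\tau)+\beta_\tau(Y\setminus B_\tau)\ge1/4$. In either
case $Q(\text{discard}\mid\tau)\ge1/8$. Hence $Q(\text{discard})\ge0.12$, and
$Q(\text{fresh and discard})\ge0.11$. The law of $\tau$ given $(x,y)$ is the same
in both experiments and does not depend on $v$. So \eqref{eq:fresh} yields
\begin{equation}\label{eq:much}
\Pr\nolimits_\lambda[M(x,y)=1\text{ and discard}]\ge0.11\,Z\ge\eta\varepsilon/10 .
\end{equation}

\paragraph{Choosing a refinement.}
Let $w_\tau$ be the probability, under $\lambda$, that the transcript is $\tau$ and
the outcome is kept. Conditioned on this event, the input has a product law
$\lambda_\tau$, and $\lambda_\tau\le\lambda/w_\tau$. Ignore the transcripts with
$w_\tau<2^{-\Lambda}\eta/100$, whose total weight is at most $\eta/100$. By
\eqref{eq:little} and \eqref{eq:much}, the remaining ones satisfy
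\[
\sum_\tau w_\tau\ge1-\eta/20,\qquad
\sum_\tau w_\tau\lambda_\tau(O_1)\le(1-\eta/10)\varepsilon
\le(1-\eta/20)^2\varepsilon .
\]
One of them therefore has $\lambda_\tau(O_1)\le(1-\eta/20)\varepsilon$, and this
$\lambda_\tau$ is a $(\Lambda+\log(100/\eta))$-refinement of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $\lambda$ be the uniform distribution on a submatrix of $M$. Replacing $M$ by
$J-M$ if necessary, assume that $\lambda(O_0)\ge1/2$. By (i), some $c$-refinement
of $\lambda$ gives $O_1$ measure at most $\varepsilon_0$.

As long as the current distribution gives $O_1$ measure greater than $1/(4r)$,
apply Proposition~\ref{prop:decrement}. Its first alternative is excluded by (ii),
so we may pass to a refinement in which that measure drops by a factor
$1-\eta/20$. After $\mathcal O(d)$ steps we reach an
$\mathcal O(c^2d^5)$-refinement $\lambda'$ of $\lambda$ with
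$\lambda'(O_1)\le1/(4r)$.

Lemma~\ref{lem:clean} now gives an all-zero rectangle of $\lambda'$-measure at
least $1/4$, and hence of $\lambda$-measure $2^{-\mathcal O(c^2d^5)}$. The theorem
follows from Lemma~\ref{lem:nw}.
\end{proof}

\section{Graphs from Hard Matrices}\label{sec:graphs}

In this section we prove the following.

\begin{proposition}\label{prop:graphs}
There are absolute constants $C_1,\gamma>0$ such that the following holds. Let
$s\ge C_1\log r$ be an integer, and suppose that $\DCC(M)>C_1s^2\log^6r$. Then for
every $k\ge1$ there is a graph $G$ of order $n\ge2^{\gamma sk/4}$ with
$\rank(A_G+I)\le(32r)^k$, which can be made $K_{s,s}$-free by deleting at most a
$22e^{-2\eta^2k}$ fraction of its edges.
\end{proposition}

We first show that a thin set has few bicliques. We then sample from a Kronecker
power, as is done in \cite{BLS}.

\subsection{Part 1: Counting Bicliques}

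Below, $x_1,x_2,\ldots\sim\mu$ and $y_1,y_2,\ldots\sim\nu$ are independent.

\begin{lemma}\label{lem:count}
Let $0<\delta\le1/2$, let $s$ be sufficiently large in terms of $\delta$, and put
$a=\lceil s/2\rceil$. If $E$ is $(2s,\delta)$-thin, then
\[
\Pr\big[(x_i,y_j)\in E\text{ for all }i\le a,\ j\le s\big]\le2^{-\delta s^2/5}.
\]
\end{lemma}
\begin{proof}
Let $B_i$ be the set of columns $y$ with $(x_1,y),\dots,(x_i,y)\in E$, where
$B_0=Y$. The probability in question is $\EE\,\nu(B_a)^s$. Call step $i$
\emph{bad} if $\nu(B_{i-1})\ge2^{-s}$ and $\nu(B_i)>(1-\delta)\nu(B_{i-1})$.

Given the past, the rows that make step $i$ bad have measure less than $2^{-s}$.
Otherwise they would form, together with $B_{i-1}$, a rectangle that contradicts
thinness. So the probability of at least $a/2$ bad steps is at most
$2^{a-sa/2}\le2^{s/2-s^2/4}$. If there are fewer bad steps, then
\[
\nu(B_a)\le\max\{2^{-s},(1-\delta)^{a/2}\}\le2^{-\delta s/4}.
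\]
Thus $\EE\,\nu(B_a)^s\le2^{s/2-s^2/4}+2^{-\delta s^2/4}\le2^{-\delta s^2/5}$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $s$ be sufficiently large and let $E$ be $(2s,1/100)$-thin. The probability
that at most $4\eta s^2$ of the pairs $(x_i,y_j)$, $i,j\le s$, lie outside $E$ is
at most $2^{-s^2/2000}$.
\end{lemma}
\begin{proof}
Fix a set of at most $4\eta s^2$ excused positions $(i,j)$. Let $N_j$ be the set of
columns $y$ such that $(x_i,y)\in E$ for every $i$ with $(i,j)$ not excused. At
least $s/2$ indices $j$ have at least $s/2$ positions that are not excused. For
each of them, Lemma~\ref{lem:count} gives $\EE\,\nu(N_j)^s\le2^{-s^2/500}$. By
H\"older's inequality, the probability that all non-excused pairs lie in $E$ is
\[
\EE\prod_{j=1}^s\nu(N_j)\le\prod_{j=1}^s\big(\EE\,\nu(N_j)^s\big)^{1/s}
\le2^{-s^2/1000}.
\]
There are at most $2^{h(4\eta)s^2}$ choices of the excused set, where $h$ is the
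binary entropy function, and $h(4\eta)<1/2000$.
\end{proof}

\subsection{Part 2: Sampling from Kronecker Powers}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
Put $\gamma=\min\{\varepsilon_0/5,\,1/5000\}$. We take $C_1$ so large that
Lemmas~\ref{lem:count} and~\ref{lem:near} apply, that $2^{\gamma s/4}\ge1000r$,
and that the conclusion of Theorem~\ref{thm:matrix} fails for $c=2s$.

One of the two conditions of that theorem must then fail. After possibly replacing
$M$ by $J-M$, we obtain a product distribution $\lambda=\mu\times\nu$ with
$\lambda(O_1)\ge1/(4r)$ and a set $E\subseteq O_1$, such that either
\begin{enumerate}
\item[(a)] $E=O_1$, and $E$ is $(2s,\varepsilon_0)$-thin; or
\item[(b)] $\lambda(E)\ge(1-\eta)\lambda(O_1)$, and $E$ is $(2s,1/100)$-thin.
\end{enumerate}

\paragraph{The power.}
Consider $M^{\otimes k}$ under $\lambda^k$. Its ones have measure
$p\ge(4r)^{-k}$. Call a $1$-entry \emph{regular} if at most $2\eta k$ of its $k$
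coordinates lie outside $E$. The coordinates of a random $1$-entry are independent.
So by Hoeffding's inequality, the irregular ones have measure at most
$pe^{-2\eta^2k}$.

We claim that $s$ random rows and $s$ random columns span only regular ones with
probability at most $2^{-\gamma s^2k}$. In case (a), apply Lemma~\ref{lem:count} in
each coordinate. In case (b), the $s^2$ entries have at most $2\eta ks^2$
coordinates outside $E$ in total. Hence at least $k/2$ of the coordinates have at
most $4\eta s^2$ pairs outside $E$. By Lemma~\ref{lem:near} and independence, this
has probability at most $2^k2^{-ks^2/4000}\le2^{-\gamma s^2k}$.

\paragraph{The sample.}
Let $N=\lfloor2^{\gamma sk/4}\rfloor\ge(1000r)^k/2$, and note that $Np\ge125$. Draw
$N$ rows and $N$ columns independently, and let $W$ be the resulting $N\times N$
matrix. Each of the following fails with probability at most $1/10$.
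\begin{enumerate}
\item No $s\times s$ submatrix of $W$ consists of regular ones. The expected
number of such submatrices is at most
$N^{2s}2^{-\gamma s^2k}\le2^{-\gamma s^2k/2}$.
\item $W$ has at least $N^2p/2$ ones. Their number has mean $N^2p$ and variance at
most $3N^3p$, so Chebyshev's inequality applies.
\item $W$ has at most $10N^2pe^{-2\eta^2k}$ irregular ones.
\end{enumerate}
Fix a matrix $W$ with all three properties.

\paragraph{The graph.}
Let $q=(8r)^k\le N$. Take the bipartite graph whose biadjacency matrix is $W$.
Split each side into $q$ parts of nearly equal size, and turn each part into a
clique. The resulting graph $G$ has $n=2N\ge2^{\gamma sk/4}$ vertices, and
\[
\rank(A_G+I)\le2q+2r^k\le(32r)^k .
\]
The cliques have at most $N^2/q\le2^{-k}N^2p$ edges in total. Delete these edges,
along with those that correspond to irregular ones. What remains is $K_{s,s}$-free,
and the deleted fraction is at most
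$2^{1-k}+20e^{-2\eta^2k}\le22e^{-2\eta^2k}$.
\end{proof}

\section{Rank-Ramsey Graphs and the Log-Rank Conjecture}\label{sec:rr}

A sequence of $1$-entries $z_i=(x_i,y_i)$, $i\le n$, of $M$ defines a graph on
$[n]$, in which $i\neq j$ are adjacent if $M(x_i,y_j)=M(x_j,y_i)=1$. This is the
familiar \emph{fooling-set graph} of the sequence. Its matrix $A+I$ is a Hadamard
product of two matrices of rank at most $r$, so its complement rank is at most
$r^2$.

\subsection{The Diagonal Numbers}

\begin{lemma}\label{lem:diag}
Let $t=2r^2$ and $n=R^k(t,t)$. For every distribution $\pi$ on $O_1$, some all-ones
rectangle of $M$ has $\pi$-measure at least $(2n)^{-2}$.
\end{lemma}
\begin{proof}
The fooling-set graph of any $n$ samples from $\pi$ has a $t$-clique. So $t$
independent samples form a clique with probability at least $n^{-t}$.

Given such a clique, let $S\subseteq[t]$ index a basis of the span of the rows
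$x_1,\dots,x_t$, so that $|S|\le r\le t/2$. Let $B$ be the set of columns in which
all the basis rows equal $1$, and let $A$ be the set of rows that equal $1$
throughout $B$. Every $y_j$ lies in $B$. Every row $x_i$ is a linear combination of
the basis rows, and column $y_1$ shows that the coefficients sum to $1$. Thus
$x_i\in A$.

All $t$ samples therefore lie in an all-ones rectangle determined by
$(z_i)_{i\in S}$. If $m$ is the largest $\pi$-measure of an all-ones rectangle, a
union bound over $S$ gives $n^{-t}\le2^tm^{t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
$(1\Rightarrow2)$. The diagonal entries in an all-ones rectangle of $A_G+I$ form a
clique of $G$. So $G$ has at most $\omega(G)\,2^{\DCC(A_G+I)}$ vertices.

$(2\Rightarrow1)$. In any submatrix of $M$, apply Lemma~\ref{lem:diag} to the
uniform distribution on the entries of the majority colour. Then use
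Lemma~\ref{lem:nw}.

$(1\Rightarrow3)$. If $c$ is small enough, the ones of $A_G+I$ are partitioned into
$q=n^{o(1)}$ rectangles. Since $\alpha(G)\le\rank(A_G+I)=n^{o(1)}$, Tur\'an's
theorem shows that $G$ has $e=n^{2-o(1)}$ edges. Let $H$ be a subgraph with at
least $0.99e$ edges. The ordered edges of $H$ account for all but at most $2\%$ of
the ones of $A_G+I$.

The rectangles in which $H$ has density below $0.9$ contain at most a fifth of the
ones. Those of area below $e/q$ contain at most half of them. So some rectangle
$A\times B$ has $H$-density at least $0.9$, and $|A|,|B|\ge n^{1-o(1)}$. By
convexity, a random $s$-subset of $A$ has on average at least
\[
|B|\,(0.9-s/|A|)^s\ge n^{0.8}\ge s
\]
common $H$-neighbours in $B$. This gives a copy of $K_{s,s}$ in $H$.

$(3\Rightarrow1)$. Suppose that the conjecture is false, and let $0<c\le1$. There
are matrices with arbitrarily large $r$ and $\DCC(M)>(\log r)^{4/c+7}$. For large
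$r$, Proposition~\ref{prop:graphs} applies with $s=\lceil(\log r)^{2/c}\rceil$. Use
it with an absolute constant $k\ge4/\gamma$ for which $22e^{-2\eta^2k}\le0.01$.
Then $\log n\ge s$, and
\[
\log\rank(A_G+I)\le k\log(32r)\le(\log r)^2\le(\log n)^c .
\]
A subgraph with at least $99\%$ of the edges is $K_{s,s}$-free, and so has no
$K_{\lceil\log n\rceil,\lceil\log n\rceil}$. Thus item 3 fails for every $c$.
\end{proof}

The known bounds for the conjecture now carry over to the diagonal numbers.

\begin{corollary}
$R^k(t,t)\le2^{\mathcal O(\sqrt t)}$ for all $t$, and
$R^k(t,t)\ge t^{\Omega(\log t)}$ for infinitely many $t$.
\end{corollary}
\begin{proof}
For the upper bound, use $\DCC(M)=\mathcal O(\sqrt r)$ \cite{ST23} in the proof of
$1\Rightarrow2$ above. For infinitely many $m$, Pabbaraju \cite{Pab26} constructs a
graph $\Gamma$ with $2^{\Theta(m^2)}$ vertices and $\chi(\Gamma)\ge2^{\Omega(m^2)}$,
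whose edges are partitioned into $2^{\mathcal O(m)}$ bicliques. For $M=J-A_\Gamma$
we may thus take $r=2^{\mathcal O(m)}$.

Apply Lemma~\ref{lem:diag} to uniform distributions on sets of diagonal entries.
With $n=R^k(2r^2,2r^2)$, every set of vertices of $\Gamma$ contains an independent
set of relative size at least $(2n)^{-2}$. Greedy colouring gives
$\chi(\Gamma)=\mathcal O(n^2m^2)$, and so $n\ge2^{\Omega(m^2)}$.
\end{proof}

\subsection{Subgraphs of Fixed Size}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Choose $M$ with $r$ large and $\DCC(M)>(\log r)^{4/\varepsilon+7}$. Apply
Proposition~\ref{prop:graphs} with $s=\lceil(\log r)^{2/\varepsilon}\rceil$, and
let $k\to\infty$. The deleted fraction tends to zero. Moreover
\[
\rank(A_G+I)\le(32r)^k\le n^{4\log(32r)/(\gamma s)}\le n^{s^{\varepsilon-1}},
\]
since $4\log(32r)/\gamma\le(\log r)^2\le s^\varepsilon$ for large $r$.
\end{proof}

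\begin{proof}[Proof of Theorem~\ref{thm:plain}]
We may assume that $\delta\le1/2$ and $\lambda(O_1)\ge1/2$. Let $s>10/\delta$ be
large enough for Lemma~\ref{lem:count} and for the hypothesis, and suppose that
$O_1$ is $(2s,\delta)$-thin. Let $\pi$ be $\lambda$ conditioned on $O_1$. Then $s$
independent samples from $\pi$ form a clique in the fooling-set graph with
probability at most $2^{s-\delta s^2/5}$.

Now draw $N=\lfloor2^{\delta sk/10}\rfloor$ ones of $M^{\otimes k}$ from $\pi^k$.
The expected number of $s$-cliques is at most $N^s2^{k(s-\delta s^2/5)}<1$. Hence
$R^k(s,r^{2k}+1)>N$. Letting $k\to\infty$, the hypothesis gives
$\delta s/10\le2s^{1-\varepsilon}\log r$, that is,
$s\le(20\log r/\delta)^{1/\varepsilon}$. For any larger $s$, the set $O_1$ is
therefore not $(2s,\delta)$-thin, as required.
\end{proof}

\section{Open Problems}\label{sec:open}

Proposition~\ref{prop:decrement} leaves aside a small exceptional set of ones,
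which may contain large rectangles. Passing to a refinement can remove these, but
it may expose new ones. This is why our graphs are $K_{s,s}$-free only after edges
are deleted.

\begin{openq}
Does the hypothesis of Theorem~\ref{thm:plain} imply the full log-rank conjecture?
\end{openq}

Theorems~\ref{thm:fixed} and~\ref{thm:plain} both ask for a power saving in $s$.
We do not know how to prove even a qualitative saving.

\begin{openq}
Is $R^k(s,t)\le t^{o(s)}$, where $t\to\infty$ first and then $s\to\infty$?
\end{openq}

We made no attempt to optimize the exponents in Theorem~\ref{thm:matrix}. For an
exact cover, the bound of \cite{LS93} is a product of two logarithms.

\begin{openq}
Under the hypotheses of Theorem~\ref{thm:matrix}, is
$\DCC(M)\le c\cdot\log^{\mathcal O(1)}r$?
\end{openq}

\end{document}
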